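# Mean convergence on the sphere requires oversampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A signal on the sphere band-limited at $L$ can be recovered exactly from $L^2$ samples. We prove that no sampling theorem of this size, or of size $(1+o(1))L^2$, is stable even in a very weak sense. Wherever the samples are placed, and whichever linear reconstruction is used, there is a continuous signal whose reconstructions are unbounded in $\mathrm L^p$ for every $p>0$. In particular, the Erdős–Turán theorem on mean convergence of Lagrange interpolation has no analogue on the sphere. The threshold is sharp: $N_L$ samples allow mean convergence for all continuous signals if and only if $\liminf N_L/L^2>1$. The divergence result also holds for spin signals, on every closed Riemannian manifold of dimension at least two, and for polynomial interpolation on the disc, the triangle and their higher-dimensional analogues.

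## I. Introduction

Measurements in cosmology, geophysics and medical imaging are often made at finitely many points of a sphere and then converted into spherical harmonic coefficients. A sampling theorem guarantees that this conversion is exact for signals band-limited at $L$. McEwen & Wiaux [1] achieved exactness with about $2L^2$ samples, and identified the $L^2$ harmonic degrees of freedom as the optimum to aim for.

Exactness is not the only requirement, since measured signals are noisy and are rarely band-limited. At the least, small errors in the samples should produce a reconstruction error that is small on average. Equivalently, the reconstructions of a fixed continuous signal should converge in the mean as $L\to\infty$. On the circle and on the interval this is possible with one sample per degree of freedom.

We show that on the sphere it is impossible. With $(1+\epsilon)L^2$ samples, where $\epsilon\ge 1/L$ is small, bounded errors are amplified in $\mathrm L^p$ by at least $(\log\log(1/\epsilon))^c$. This holds for every $p>0$, with no assumption on the positions of the samples.

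Earlier work is reviewed in Sec. II, and Sec. III contains definitions and standard tools. The lower bound is stated and proved in Sec. IV. In Sec. V we deduce the sharp threshold for mean convergence and treat other domains. We conclude in Sec. VI.

## II. Review

Driscoll & Healy [2] used about $4L^2$ equiangular samples, a number halved in [1]. Khalid, Kennedy & McEwen [3] proposed an isolatitude scheme with exactly $L^2$ samples, for which Khalid [4] has proved exactness and given an $\mathcal O(L^3)$ transform. Any exact scheme of this size is a form of Lagrange interpolation.

On the interval, Faber [5] showed that no choice of nodes gives uniform convergence for every continuous function. Erdős & Turán [6] showed that zeros of orthogonal polynomials do give convergence in mean square. Mean convergence also holds for equispaced nodes on the circle [7] and for the Padua points in the square [8].

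Sloan [9] extended the Erdős–Turán theorem to the sphere by replacing interpolation with hyperinterpolation, which he showed must use more points than degrees of freedom. To our knowledge it has remained open whether interpolation itself can converge in the mean. Womersley & Sloan [10] studied numerically how good interpolation can be in the uniform norm. The usual lower bounds in that norm compare with the orthogonal projection. They give nothing in mean square, where that projection has norm one.

A related literature concerns two-sided inequalities
$$a\|f\|_2^2\le\sum_x w_x|f(x)|^2\le a'\|f\|_2^2 .\tag{1}$$
Marzo [11] obtained necessary density conditions on the sphere in the manner of Landau [12]. Any fixed proportion of extra samples suffices for (1) with $a'/a$ bounded [13], [14]. Following work of Kozma, Nitzan & Olevskii [15], Ortega-Cerdà [16] and Wan [17] recently proved that a Euclidean ball has no Riesz basis of exponentials. Huang [18] deduced that a bounded ratio $a'/a$ requires a positive proportion of extra samples for polynomials on balls, and also developed a spherical analogue.

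These last results are the closest to ours, but they assume both halves of (1). Mean square convergence supplies only the lower half, for weights of total mass one. Convergence in $\mathrm L^p$ with $p<2$ supplies still less. We give a different argument, which is finite and quantitative and needs no upper bound.

Several of its ingredients are known. The small overlap of a sphere with its translates is also the geometric input in [16]. Linear prediction from a half-space of frequencies, with Jensen's inequality, goes back to Szegő and to Helson & Lowdenslager [19]. Lemma 1 is a form of the factorisation theorems of Grothendieck, Maurey [20] and Kalton [21].

## III. Harmonic Analysis on the Sphere

### A. Band-limited signals

For a fixed spin $s$, let $\mathcal B_L$ be the span of the harmonics ${}_sY_{\ell m}$ on $\mathrm S^2$ with $\ell<L$. Its dimension is $L^2-s^2$. We use only three properties of this space, so we work in the following generality.

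Let $\Omega$ be a closed Riemannian manifold of dimension $d\ge2$, or a closed hemisphere or orthant of $\mathrm S^d$. Signals are continuous functions on $\Omega$, or continuous sections of a Hermitian line bundle. Let $v_d$ be the volume of the unit ball in $\mathbb R^d$. We assume that $\mathrm L^2(\Omega)$ has a smooth orthonormal basis $(Y_j)$ with these properties.

- **(H1)** $\mathcal LY_j=\kappa_j^2Y_j$ with $\kappa_j\ge0$. The operator $\mathcal L$ is formally self-adjoint, and in local coordinates and unitary frames it equals $-\Delta$ plus smooth lower-order terms.
- **(H2)** $\|Y_j\|_\infty\le C(1+\kappa_j)^C$.
- **(H3)** The space $\mathcal B_L=\operatorname{span}\{Y_j:\kappa_j<L\}$ has dimension $v_d\operatorname{vol}(\Omega)(L/2\pi)^d(1+\mathcal O(1/L))$.

For spin harmonics take $\mathcal L=-\bar\eth\eth+s(s+1)$, whose eigenvalues are $\ell(\ell+1)$. For the Laplacian of a closed manifold, (H2) and (H3) are Hörmander's eigenfunction bound and Weyl law [22].

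All norms $\|\cdot\|_p$ refer to normalised volume. They increase with $p$, so in proving lower bounds we may and do assume $0<p\le1$. Then $\|\cdot\|_p^p$ is subadditive. For a positive measure $\mu$ we write $\|f\|_\mu^2=\int|f|^2\,\mathrm d\mu$. Constants $c,C>0$ may change from line to line and depend only on $p$ and the setting.

### B. Sampling theorems

A *sampling theorem* consists of a finite set $X\subset\Omega$ and a linear map $\mathcal I$ from $\mathbb C^X$ to signals, such that $\mathcal I(f|_X)=f$ for all $f\in\mathcal B_L$. Its error amplification is
$$\Lambda_p=\sup\{\|\mathcal Iy\|_p:\ \|y\|_\infty\le1\}.$$

**Lemma 1.** *There is a probability measure $\mu$ on $X$ such that $\|\mathcal Iy\|_p\le C\Lambda_p\|y\|_\mu$ for all $y$.*

*Proof.* Let $P$ be the least constant for which $\|\mathcal Iy\|_p\le P\|y\|_\mu$ holds with some probability measure $\mu$. It is finite, and is attained by compactness. Splitting $y$ into its entries of modulus at most $t$ and the rest gives
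$$\|\mathcal Iy\|_p\le C\big(\Lambda_pt+P\|y\|_{\mathrm L^4(\mu)}^2/t\big).$$
Optimising $t$, we obtain $\|\mathcal Iy\|_p\le C\sqrt{\Lambda_pP}\,\|y\|_{\mathrm L^4(\mu)}$.

Apply this to $y=\sum_iz_iy_i$, where the $z_i$ are independent standard complex Gaussians. By the reverse Minkowski inequality in $\mathrm L^{p/2}$,
$$\sum_i\|\mathcal Iy_i\|_p^2\le\Big\|\Big(\sum_i|\mathcal Iy_i|^2\Big)^{1/2}\Big\|_p^2=C\big(\mathbb E\|\mathcal Iy\|_p^p\big)^{2/p}\le C_1\Lambda_pP\max_{x\in X}\sum_i|y_i(x)|^2 .$$
The convex cone of vectors $x\mapsto\sum_i\big(\|\mathcal Iy_i\|_p^2-C_1\Lambda_pP|y_i(x)|^2\big)$ therefore misses the open positive orthant of $\mathbb R^X$. A separating functional gives a probability measure $\mu'$ with $\|\mathcal Iy\|_p^2\le C_1\Lambda_pP\|y\|_{\mu'}^2$. By minimality, $P\le C_1\Lambda_p$. ∎

### C. Trigonometric polynomials

On the torus $\mathrm T^d=(\mathbb R/2\pi\mathbb Z)^d$, with normalised measure $|\cdot|$, let $e_k(x)=\mathrm e^{\mathrm ik\cdot x}$. For large $R$ let
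$$\mathcal T_R=\operatorname{span}\{e_k:k\in\mathbb Z^d,\ |k|\le R\}.$$
Its dimension lies between $v_d(R-\sqrt d)^d$ and $v_d(R+\sqrt d)^d$. The inequalities $\|u\|_\infty^2\le\dim\mathcal T_R\,\|u\|_2^2$ and $\|u\|_2^2\le\|u\|_\infty^{2-p}\|u\|_p^p$ give
$$\|u\|_\infty^p\le\dim\mathcal T_R\,\|u\|_p^p\qquad(u\in\mathcal T_R).\tag{2}$$

Fix a smooth function $0\le\psi\le1$ that equals one on the ball of radius 3 and vanishes outside the ball of radius 4. By Poisson summation, the kernel $V=\sum_k\psi(k/R)e_k$ satisfies, for every $r$,
$$|V(x)|\le C_rR^d(1+R|x|)^{-r}.\tag{3}$$

We also need a large sieve inequality. Divide $\mathrm T^d$ into congruent cubes $Q$ of side at most $1/R$. If a complex measure $\alpha$ has total variation at most one, and $|\alpha|(Q)\le H|Q|$ for all $Q$, then
$$\sum_{|k|\le3R}\Big|\int e_k\,\mathrm d\alpha\Big|^2\le CH.\tag{4}$$
Indeed, every $u\in\mathcal T_{3R}$ equals $u*V$. Hence for each $x\in Q$,
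$$\sup_Q|u|^2\le C\int|u(y)|^2R^d(1+R|x-y|)^{-d-1}\,\mathrm dy .$$
Integrating in $x$ gives $\sum_Q|Q|\sup_Q|u|^2\le C\|u\|_2^2$. Thus $|\int u\,\mathrm d\alpha|^2\le CH\|u\|_2^2$, and (4) follows by duality.

## IV. Instability at the Optimal Sampling Rate

**Theorem 1.** *Assume (H1)–(H3). For every $p>0$ there are $c,\epsilon_0>0$ with the following property. Let $1/L\le\epsilon\le\epsilon_0$, and let $X\subset\Omega$ have at most $(1+\epsilon)\dim\mathcal B_L$ points.*

*(a) For every probability measure $\mu$ on $X$ there is a nonzero $f\in\mathcal B_L$ with*
$$\|f\|_p\ge\big(\log\log(1/\epsilon)\big)^c\,\|f\|_\mu .$$

*(b) Every sampling theorem on $X$ has $\Lambda_p\ge(\log\log(1/\epsilon))^c$.*

In particular, for large $L$ and any $L^2$ points of $\mathrm S^2$, some scalar signal band-limited at $L$ is bounded by one at those points and has $\|f\|_p\ge(\log\log L)^c$.

Part (b) follows from (a) and Lemma 1, after decreasing $c$ and $\epsilon_0$. We deduce (a) from the following statement on the torus.

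**Proposition.** *Let $K\ge2$ and $1/R\le\epsilon<1/\mathrm e$. Suppose that a probability measure $\mu$, supported on at most $(1+\epsilon)v_dR^d$ points of $\mathrm T^d$, satisfies*
$$\|u\|_p\le K\|u\|_\mu\qquad(u\in\mathcal T_R).\tag{5}$$
*Then $\log\log(1/\epsilon)\le K^C$.*

In outline, we take the exponentials in a thin shell straddling the band-limit, and predict their samples from lower frequencies. Stability prevents the prediction errors from being small. At a suitable scale they vary slowly with direction, and curvature then makes errors from different directions almost orthogonal. Most of them are therefore independent. A count of the samples, however, leaves room for only about half of them.

### A. Periodic extension

We first show that the Proposition implies Theorem 1(a). Suppose that
$$\|f\|_p\le K\|f\|_\mu\qquad(f\in\mathcal B_L),\tag{6}$$
with $2\le K\le L$. Put $\eta=\epsilon^{1/14}$, so that $\eta\ge L^{-1/14}$. We cut $\Omega$ into small boxes and regard each box as a torus.

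Fix a triangulation of $\Omega$ with each simplex inside a chart. Fill the simplices, up to volume $\mathcal O(\eta)$, with coordinate cubes of side $\eta$. On each cube the metric is constant up to a factor $1+\mathcal O(\eta)$. Fill it, up to a fraction $\mathcal O(\eta)$, with cubes of side $2\pi\eta^2$ for that constant metric.

This gives disjoint boxes $\phi_b((0,2\pi)^d)$, $b=1,\dots,B$, covering all but $\mathcal O(\eta)$ of the volume. Each $\phi_b$ is affine in its chart and multiplies lengths by $\eta^2(1+\mathcal O(\eta))$. Set $R=(1-C_2\eta)\eta^2L$, with $C_2$ a sufficiently large constant. By (H3),
$$\dim\mathcal B_L=(1+\mathcal O(\eta))\,Bv_dR^d.\tag{7}$$

Choose a cut-off $0\le\chi\le1$, compactly supported in $(0,2\pi)^d$ and equal to one on $[\eta,2\pi-\eta]^d$, with derivatives of order $j$ bounded by $C_j\eta^{-j}$. Let $P_L$ be the orthogonal projection onto $\mathcal B_L$.

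**Lemma 2.** *If $|k|\le R$ and $g=(\chi e_k)\circ\phi_b^{-1}$, extended by zero, then $\|g-P_Lg\|_\infty\le C_rL^{-r}$ for every $r$.*

*Proof.* In the chart, $g=a(x)\mathrm e^{\mathrm i\zeta\cdot x}$, where the derivatives of $a$ of order $j$ are $\mathcal O(\eta^{-3j})$. By the choice of $C_2$, the Riemannian length of $\zeta$ satisfies $|\zeta|_x\le(1-\eta)L$ on the box. By (H1),
$$\mathrm e^{-\mathrm i\zeta\cdot x}\mathcal L\,\mathrm e^{\mathrm i\zeta\cdot x}=|\zeta|_x^2+\mathcal D,$$
where $\mathcal D$ has order two, and its coefficients and their derivatives are $\mathcal O(L)$.

Let $Y$ be a basis element with eigenvalue $\kappa^2\ge L^2$, and put $q=\kappa^2-|\zeta|_x^2\ge\eta\kappa^2$. The signal $(\kappa^2-\mathcal L)(q^{-1}a\,\mathrm e^{\mathrm i\zeta\cdot x})$ is orthogonal to $Y$, so
$$\langle a\,\mathrm e^{\mathrm i\zeta\cdot x},Y\rangle=\langle\mathcal D(a/q)\,\mathrm e^{\mathrm i\zeta\cdot x},Y\rangle .$$
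The derivatives of $1/q$ of order $j$ are $\mathcal O(\eta^{-1-j}\kappa^{-2})$. Hence $\mathcal D(a/q)$ obeys the same derivative bounds as $a$, multiplied by $L\eta^{-7}\kappa^{-2}\le\kappa^{-1/2}$. Iteration gives $|\langle g,Y\rangle|\le C_r\kappa^{-r}$ for every $r$. Summing over $Y$, using (H2) and (H3), proves the lemma. ∎

The cut-off hides a neighbourhood of the faces of each box, where we add a few samples. Let $\Gamma$ be the uniform grid on $\mathrm T^d$ with $m=\lceil9R\rceil$ points per side. Let $\beta$ give mass $m^{-d}$ to each grid point within $2\eta$ of the faces. It has mass at most one and $\mathcal O(\eta R^d)$ atoms.

For $u\in\mathcal T_R$ we have $u(x)=m^{-d}\sum_{y\in\Gamma}u(y)V(x-y)$. By the discrete Parseval identity, the terms from the atoms of $\beta$ sum to a function of $\mathrm L^2$ norm at most $\|u\|_\beta$. Where $\chi\ne1$, the other terms are controlled by (3), since $\eta R\ge cL^{11/14}$. Thus
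$$\|u\,1_{\{\chi\ne1\}}\|_2\le\|u\|_\beta+C_rL^{-r}\|u\|_\infty.\tag{8}$$

Let $\mu_b$ be $\beta$ plus $B$ times the pull-back of $\mu$ from box $b$. Given $u_1,\dots,u_B\in\mathcal T_R$, apply (6) to $P_L\sum_b(\chi u_b)\circ\phi_b^{-1}$. Lemma 2 and (8) give
$$\Big(\frac1B\sum_b\|u_b\|_p^p\Big)^{1/p}\le CK\Big(\frac1B\sum_b\|u_b\|_{\mu_b}^2\Big)^{1/2}+C_rKL^{-r}\max_b\|u_b\|_\infty .$$
By (2), $\max_b\|u_b\|_\infty$ is at most $CL^{d/p}$ times the left side. Taking $r>1+d/p$ and $\epsilon_0$ small, so that $L$ is large, we absorb the last term.

It follows that the best constant $K_b$ in the inequality $\|u\|_p\le K_b\|u\|_{\mu_b}$ on $\mathcal T_R$ is finite for every $b$. In particular, the number $N_b$ of atoms of $\mu_b$ is at least $\dim\mathcal T_R$. Choosing extremal $u_b$ with $\|u_b\|_{\mu_b}=1$ gives the first of the bounds
$$\frac1B\sum_bK_b^p\le(CK)^p,\qquad\frac1B\sum_b\mu_b(\mathrm T^d)\le2,\qquad\frac1B\sum_b(N_b-\dim\mathcal T_R)\le C\eta R^d .$$
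The second holds by definition, and the third follows from (7).

All the summands are non-negative. By Markov's inequality, some box satisfies all three bounds individually, up to a factor of four. Normalising its measure and applying the Proposition, we obtain
$$\log\log\frac1{C\eta}\le(CK)^C .$$
For small $c$ and $\epsilon_0$, this excludes (6) with $K=(\log\log(1/\epsilon))^c$, which proves Theorem 1(a).

The rest of this section proves the Proposition, and $\mu$ now denotes the measure in (5).

### B. Prediction

For a unit vector $\omega$ and $0<\lambda<1/2$, let $\mathcal A(\omega,\lambda)$ be the affine space of polynomials
$$f=1+\sum_{|k+R\omega|\le(1-\lambda)R}c_ke_k .$$
Choose $f_{\omega,\lambda}$ to minimise $\|f\|_\mu$ in this space, and set $\gamma(\omega,\lambda)=\|f_{\omega,\lambda}\|_\mu^2$. The function $\gamma$ takes finitely many values, all in $[0,1]$, and is non-decreasing in $\lambda$.

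The minimiser is orthogonal in $\mathrm L^2(\mu)$ to every $e_k$ in the sum. Consequently
$$\|f-f_{\omega,\lambda}\|_\mu^2=\|f\|_\mu^2-\gamma(\omega,\lambda)\qquad(f\in\mathcal A(\omega,\lambda)).\tag{9}$$

The next lemma is the only place where the size of $K$ enters.

**Lemma 3.** *There is $\tau=K^{-C}$ with the following property. Let $f\in\mathcal A(\omega,\lambda)$ satisfy $\|f\|_\mu\le1$. Let $S\subset\mathbb Z^d$ be finite, and suppose there is $q\in\mathbb Z^d$ with $e_{\xi-q}f\in\mathcal T_R$ for all $\xi\in S$. Then*
$$\|gf\|_\mu^2\ge\tau\|g\|_2^2$$
*for all $g$ in a subspace of $\operatorname{span}\{e_\xi:\xi\in S\}$ of codimension at most $|S|/10$.*

*Proof.* We may assume $S$ is non-empty. By (5), $\|gf\|_p\le K\|gf\|_\mu$ whenever $g$ has frequencies in $S$. In particular, $\|f\|_p\le K$.

The nonzero frequencies of $f$ satisfy $k\cdot\omega<0$, so some integer vector $h$ has $k\cdot h>0$ for all of them. For each $x$, the function $t\mapsto f(x+th)$ is then a polynomial in $\mathrm e^{\mathrm it}$ with constant term one. Jensen's inequality gives $\int\log|f|\ge0$. Hence
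$$\int\log^-|f|\le\int\log^+|f|\le p^{-1}\log(1+K^p)\le C\log K .$$
It follows that $|f|\ge K^{-C_3}$ outside a set of measure $1/40$.

Suppose the form $\|gf\|_\mu^2$ has $r>|S|/10$ orthonormal eigenvectors $g_i$ with eigenvalues below $\tau$. The function $\sum_i|g_i|^2$ has mean $r$ and is bounded by $|S|$. It is therefore at least $r/2$ on a set of measure at least $1/20$. For the Gaussian combination $g=\sum_iz_ig_i$, we obtain
$$cK^{-C_3p}r^{p/2}\le\mathbb E\|gf\|_p^p\le K^p\,\mathbb E\|gf\|_\mu^p\le K^p(\tau r)^{p/2}.$$
This is false for $\tau=K^{-C}$ with $C$ large. ∎

### C. Discretisation

Set
$$\delta=c_0\sqrt\tau,\qquad J=\lceil\delta^{-2}\rceil,\qquad D=6d+12,\qquad\lambda_j=\delta^{D^j},$$
where $c_0>0$ is small and depends only on $d$. It suffices to prove $\epsilon>\lambda_{2J^2}$, since this gives
$$\log\log(1/\epsilon)\le2J^2\log D+\log\log(1/\delta)\le K^C .$$
Suppose instead that $\epsilon\le\lambda_{2J^2}$. In the rest of the proof, constants depend only on $d$ and not on $c_0$. We make four choices in turn.

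*Two scales.* The mean of $\gamma(\cdot,\lambda_j)$ over the unit sphere lies in $[0,1]$ and is non-increasing in $j$. Hence there is $a\in\{0,2J,\dots,2J(J-1)\}$ such that $\lambda=\lambda_a$ and $\lambda'=\lambda_{a+2J}$ satisfy
$$\int\big(\gamma(\omega,\lambda)-\gamma(\omega,\lambda')\big)\,\mathrm d\omega\le\delta^2,\tag{10}$$
where $\mathrm d\omega$ is normalised surface measure.

*Sectors.* Take a grid of cubes of diameter $\lambda/2$ in $\mathbb R^d$, and shrink each cube about its centre to 99% of its volume. By averaging, some translate of this family covers at least 99% of the unit sphere. We call the non-empty intersections with the sphere *sectors*. There are at most $C\lambda^{1-d}$ of them, and their mutual distances are at least $c\lambda$.

In each sector $A$ choose $\omega_A$ minimising $\gamma(\cdot,\lambda)$, and put $f_A=f_{\omega_A,\lambda}$. For $\omega\in A$ we have $f_A\in\mathcal A(\omega,\lambda/2)\subset\mathcal A(\omega,\lambda')$. So (9) gives
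$$\|f_A-f_{\omega,\lambda'}\|_\mu^2\le\gamma(\omega,\lambda)-\gamma(\omega,\lambda')\qquad(\omega\in A).\tag{11}$$

*Cells.* The measure $\nu=\lambda^{d-1}\sum_A|f_A|^2\mu$ has mass at most $C$, but it may be highly concentrated. Divide $\mathrm T^d$ into congruent cubic cells $Q$, with $\lceil2\pi R/\delta\rceil$ per side. Given an index $i$, call $Q$

- *light* if $\nu(Q)\le|Q|/\lambda_i$;
- *heavy* if $\nu(Q)>|Q|/\lambda_{i+2}$;
- *intermediate* otherwise.

The families of intermediate cells for the $J$ indices $i=a,a+2,\dots,a+2J-2$ are disjoint. Fix one of these indices for which the intermediate cells have total $\nu$-mass at most $C\delta^2$. Put $\sigma=\lambda_{i+1}$, and note that
$$1/R\le\epsilon\le\lambda'\le\sigma^D,\qquad\sigma\le\lambda^D,\qquad\lambda\le\delta.\tag{12}$$

*A shell of frequencies.* Let $n$ be the volume of the annulus $\{x:\big||x|-R\big|\le\sigma R\}$. Then $2dv_d\sigma R^d\le n\le C\sigma R^d$. For $w\in[0,1]^d$, consider the $\xi\in\mathbb Z^d$ for which $\xi+w$ lies in the annulus, and set $\omega_\xi=(\xi+w)/|\xi+w|$. Since $\sigma R$ is large, their number lies between $0.99n$ and $1.01n$. They satisfy
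$$|\xi-R\omega_\xi|\le\sigma R+\sqrt d.\tag{13}$$

For any bounded measurable $F$, the mean of $\sum_\xi F(\omega_\xi)$ over $w$ equals $n\int F\,\mathrm d\omega$. By Markov's inequality we can fix $w$ with two properties: at most $0.03n$ of the directions $\omega_\xi$ lie outside the sectors, and the integrand of (10) sums to at most $3\delta^2n$ over all the $\omega_\xi$.

Let $S_A=\{\xi:\omega_\xi\in A\}$ and $S=\bigcup_AS_A$, and write $A(\xi)$ for the sector of $\xi\in S$. Then
$$0.96n\le|S|\le1.01n,\qquad|S_A|\le C\lambda^{d-1}n,\tag{14}$$
and by (11),
$$\sum_{\xi\in S}\|f_{A(\xi)}-f_{\omega_\xi,\lambda'}\|_\mu^2\le3\delta^2n.\tag{15}$$

For $\mathbf c=(c_\xi)\in\mathbb C^S$, write $g_A=\sum_{\xi\in S_A}c_\xi e_\xi$. We shall impose fewer than $|S|$ linear conditions on $\mathbf c$ and show that they force $\mathbf c=0$.

We repeatedly use the following consequence of the spectral theorem. Suppose a Hermitian form has trace norm at most $tn$, or squared Hilbert–Schmidt norm at most $t^2n$. Then its modulus is at most $100t\|\mathbf c\|^2$ on a subspace of codimension at most $0.01n$.

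### D. Counting the samples

By (13) and the orthogonality of the minimisers, each $e_\xi f_{\omega_\xi,\lambda'}$ is orthogonal in $\mathrm L^2(\mu)$ to $\mathcal T_{R'}$, where $R'=(1-\sigma-\lambda')R-\sqrt d$. By (5), $\mathcal T_{R'}$ embeds injectively in $\mathrm L^2(\mu)$. The span of these vectors in $\mathrm L^2(\mu)$ thus has dimension at most
$$(1+\epsilon)v_dR^d-\dim\mathcal T_{R'}\le v_dR^d\big(d\sigma+d\lambda'+\epsilon+C/R\big)\le0.6n,$$
where we used (12).

So at most $0.6n$ conditions ensure that $\sum_\xi c_\xi e_\xi f_{\omega_\xi,\lambda'}=0$ in $\mathrm L^2(\mu)$. By (15), the form
$$\Big\|\sum_\xi c_\xi e_\xi\big(f_{A(\xi)}-f_{\omega_\xi,\lambda'}\big)\Big\|_\mu^2$$
has trace at most $3\delta^2n$. Therefore
$$\Big\|\sum_Ag_Af_A\Big\|_\mu^2\le C\delta^2\|\mathbf c\|^2\tag{16}$$
on a subspace of codimension at most $0.61n$.

### E. A single sector

Let $q$ be a lattice point nearest to $\lambda R\omega_A/4$, and let $\xi\in S_A$. By (12) and (13), $\xi-q$ is within $2\sigma R$ of $R\omega_\xi-\lambda R\omega_A/4$. Hence
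$$|\xi-q|\le(1-\lambda/4+\lambda^2/8+2\sigma)R\le R .$$
Every nonzero frequency $k$ of $f_A$ has $|k+R\omega_\xi|\le(1-\lambda/2)R$, so
$$|k+\xi-q|\le(1-\lambda/4+2\sigma)R\le R .$$
Thus $e_{\xi-q}f_A\in\mathcal T_R$, and Lemma 3 applies in every sector. We obtain
$$\sum_A\|g_Af_A\|_\mu^2\ge\tau\|\mathbf c\|^2\tag{17}$$
on a subspace of codimension at most $0.11n$.

We next bound the part of this sum that comes from cells that are not light. By (14) and the choice of $i$, the contribution of the intermediate cells is a form of trace at most $C\delta^2n$.

There are at most $C(R/\delta)^d\sigma^D$ heavy cells. We require each $g_A$ to vanish at the centre $x_Q$ of each heavy cell. By (12), the number of these conditions is at most
$$C\lambda^{1-d}\delta^{-d}\sigma^DR^d\le C\sigma^{D-2d}n\le0.01n .$$
On a heavy cell we may then replace $e_\xi(x)$ in $g_A$ by $e_\xi(x)-e_\xi(x_Q)$, which has modulus at most $C\delta$. Since $\|f_A\|_\mu\le1$, the resulting form also has trace at most $C\delta^2n$.

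Let $G$ be the union of the light cells. We have shown that
$$\sum_A\int_{\mathrm T^d\setminus G}|g_Af_A|^2\,\mathrm d\mu\le C\delta^2\|\mathbf c\|^2\tag{18}$$
on a subspace of codimension at most $0.03n$.

### F. Distinct sectors

This is the only step that uses $d\ge2$. If $\xi$ and $\xi'$ belong to different sectors, then $k=\xi-\xi'$ satisfies $c\lambda R\le|k|\le3R$. We claim that any such $k$ arises from at most $Cn\sqrt{\sigma/\lambda}$ pairs.

To see this, let $x$ lie in the unit cube centred at $\xi'+w$. Both $|x|$ and $|x+k|$ are within $2\sigma R$ of $R$, so
$$\big|2x\cdot k+|k|^2\big|\le8\sigma R^2 .$$
This confines $x$ to a slab of width $C\sigma R/\lambda$. For $d\ge2$, one coordinate of a uniform point on the unit sphere has density at most $C(1-t^2)^{-1/2}$. The slab therefore contains a fraction at most $C\sqrt{\sigma/\lambda}$ of each sphere about the origin with radius near $R$. The unit cubes are disjoint and lie in an annulus of volume at most $Cn$, which proves the claim.

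Now consider the Hermitian form
$$E(\mathbf c)=\sum_{A\ne A'}\int_Gg_Af_A\,\overline{g_{A'}f_{A'}}\,\mathrm d\mu .$$
Its entries are $\int e_{\xi-\xi'}\,\mathrm d\alpha_{AA'}$, where $\alpha_{AA'}=1_Gf_A\overline{f_{A'}}\,\mu$. This measure has total variation at most one, and by the definition of light cells,
$$|\alpha_{AA'}|(Q)\le\lambda^{1-d}\lambda_i^{-1}|Q|\quad\text{for every cell }Q.$$
We apply (4) and the claim to each pair of sectors. Since $\lambda\ge\lambda_i$ and $\sigma=\lambda_i^{6d+12}$,
$$\|E\|_{\mathrm{HS}}^2\le C\lambda^{2-2d}\cdot n\sqrt{\sigma/\lambda}\cdot\lambda^{1-d}\lambda_i^{-1}\le Cn\lambda_i^5\le\delta^4n .$$
Hence
$$|E(\mathbf c)|\le100\,\delta^2\|\mathbf c\|^2\tag{19}$$
on a subspace of codimension at most $0.01n$.

The codimensions for (16)–(19) add up to at most $0.76n$, which is less than $|S|$. Some unit vector $\mathbf c$ therefore satisfies all four inequalities. Applying (17), (18), (19) and (16) in that order,
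$$\tau\le\sum_A\int_G|g_Af_A|^2\,\mathrm d\mu+C\delta^2\le\int_G\Big|\sum_Ag_Af_A\Big|^2\,\mathrm d\mu+C\delta^2\le C\delta^2=Cc_0^2\tau .$$
This is false for small $c_0$. The Proposition, and with it Theorem 1, is proved. ∎

## V. Evaluation

### A. Sampling

Theorem 1 determines which sampling rates allow mean convergence. We write $\mathcal I_Lg$ for the reconstruction from the samples of $g$.

**Theorem 2.** *Consider scalar signals on $\mathrm S^2$, and let $N_L\ge L^2$ be integers.*

*(a) Suppose $\liminf N_L/L^2=1$. For every sequence of sampling theorems with at most $N_L$ samples, there is a continuous $g$ such that*
$$\limsup_{L\to\infty}\|\mathcal I_Lg\|_p=\infty\qquad\text{for every }p>0 .$$
*Such $g$ form a residual subset of $C(\mathrm S^2)$.*

*(b) Suppose $\liminf N_L/L^2>1$. Then there are sampling theorems with at most $N_L$ samples such that $\|\mathcal I_Lg-g\|_2\to0$ for every continuous $g$.*

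*Part (a) holds in every setting satisfying (H1)–(H3), with $\dim\mathcal B_L$ in place of $L^2$.*

*Proof.* (a) Theorem 1(b) shows that $\Lambda_p$ is unbounded along the sequence, for each $p$. Data bounded by one extend to a continuous signal bounded by one. The closed set
$$\{g:\ \sup_L\|\mathcal I_Lg\|_p\le j\}$$
therefore has empty interior, since otherwise linearity would give a uniform bound on $\Lambda_p$. Apply Baire's theorem to these sets for $j\in\mathbb N$ and $p=1,\frac12,\frac13,\dots$.

(b) This direction is known, and we include it for completeness. Batson, Spielman & Srivastava [14] proved the following. If $\sum_ia_ia_i^{\mathsf T}=I$ in $\mathbb R^m$ and $t>1$, there are weights $w_i\ge0$, at most $\lceil tm\rceil$ of them nonzero, with
$$I\preceq\sum_iw_ia_ia_i^{\mathsf T}\preceq K_t^2I,\qquad K_t=\frac{\sqrt t+1}{\sqrt t-1}.$$
Apply this to Gauss–Legendre quadrature in the real spherical harmonic basis, with $1<t<\liminf N_L/L^2$. We obtain (1) with $a=1$ and $a'=K_t^2$, on at most $N_L$ points for large $L$.

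Taking $f=1$ shows that the weights have total mass at most $K_t^2$. Weighted least squares is then a sampling theorem with $\Lambda_2\le K_t$. Hence
$$\|\mathcal I_Lg-g\|_2\le(1+K_t)\inf_{f\in\mathcal B_L}\|g-f\|_\infty\longrightarrow0 .\qquad∎$$

### B. Applications

Theorem 2(a) covers every sequence of interpolation nodes on the sphere. This includes Fekete points, the optimised systems of [10], and the schemes of [3], [4] for any placement of the rings. Since $p$ may be arbitrarily small, Hölder's inequality extends the divergence to $\mathrm L^p(W)$ for any weight $W$ with an integrable negative power. This contrasts with the interval, where the Erdős–Turán theorem provides good nodes for every weight.

The same conclusion holds on domains used in spectral and finite element methods.

**Corollary.** *Let $\mathcal K$ be a ball or a simplex in $\mathbb R^d$, $d\ge2$. For each $n$, choose any nodes in $\mathcal K$ that are unisolvent for polynomials of total degree at most $n$. Then there is a continuous function whose Lagrange interpolants are unbounded in $\mathrm L^p(\mathcal K,\mathrm dx)$ for every $p>0$.*

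*Proof.* After an affine change of variables, $\mathcal K$ is the unit ball or the standard simplex. Identify the ball with a hemisphere of $\mathrm S^d$ by projection. Polynomials of degree at most $n$ become the spherical polynomials of degree at most $n$ that are even in the last coordinate.

Identify the simplex with an orthant of $\mathrm S^d$ by $x\mapsto(x_1^2,\dots,x_d^2)$. Polynomials of degree at most $n$ become the spherical polynomials of degree at most $2n$ that are even in every coordinate.

In both cases the spherical harmonics with these symmetries satisfy (H1) and (H2). Property (H3) follows from the dimension $\binom{n+d}{d}$ and the identity $v_d\operatorname{vol}(\mathrm S^d)=2(2\pi)^d/d!$. Theorem 2(a) thus gives divergence for the image $W\,\mathrm dx$ of surface measure.

The density $W$ is proportional to $(1-|x|^2)^{-1/2}$ on the ball, and to $\big(x_1\cdots x_d(1-\sum_jx_j)\big)^{-1/2}$ on the simplex. In either case $W\in\mathrm L^{3/2}$, so
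$$\int|f|^{p/3}W\,\mathrm dx\le C\Big(\int|f|^p\,\mathrm dx\Big)^{1/3}.$$
Divergence for Lebesgue measure follows. ∎

Thus no nodes in the disc or the triangle share the mean convergence of the Padua points in the square.

## VI. Conclusions

Exact recovery of a band-limited signal on the sphere needs $L^2$ samples. We have shown that exact recovery together with mean convergence, in any $\mathrm L^p$ with $0<p\le2$, needs a fixed proportion more, and any fixed proportion suffices. The obstruction comes from the curvature of the boundary of the local spectrum, so no arrangement of the samples can remove it.

The threshold is sharp, but the rate is not determined. For small fixed redundancy $\epsilon$ and large $L$, the best mean square amplification lies between $(\log\log(1/\epsilon))^c$ and $C/\epsilon$. The lower bound grows too slowly to conflict with the good accuracy reported for $L^2$-sample schemes at practical band-limits. Our argument also leaves open the optimal growth of the uniform Lebesgue constant studied in [10].
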